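\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\F{\mathsf F}
\newcommand\Q{\mathcal Q}
\newcommand\HH{\mathrm H}
\renewcommand\d{\mathrm d}
\newcommand\id{\mathrm{id}}
\newcommand\pr{\mathrm{pr}}
\newcommand\St{\mathrm{St}}
\DeclareMathOperator{\qloc}{Qloc}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Noncommutative quasilocal Poincar\'e duality]{Noncommutative quasilocal Poincar\'e duality on $S^1$: three loops versus four}
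\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd proved that the shifted commutative Frobenius algebra structure on the cohomology of the circle has no quasilocal lift to de Rham forms at graph level. His obstruction has two loops. We prove that there is still no lift when commutativity is dropped and only the symmetry of the pairing is kept. More generally, there is no lift if the Nakayama automorphism is required to have any given finite order.

The reason is a new obstruction, which has four loops and comes from the surface of genus two with one boundary circle. The result is sharp in two ways. These structures do lift through three loops, and with no condition on the Nakayama automorphism there is a lift to all orders. The four-loop obstruction is found by evaluating a cocycle on two explicit ribbon graphs with five edges.
\end{abstract}

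\maketitle
\tableofcontents

\section{Introduction: Quasilocality without commutativity}

Poincar\'e duality makes $\HH=\HH^\bullet(S^1;\bR)$ a Frobenius algebra whose trace has degree $-1$. Homotopy transfer moves this structure to the de Rham complex, but the resulting operations couple distant points of the circle. Johnson-Freyd~\cite{JF} asked instead for operations whose supports can be shrunk to the diagonal.

\begin{definition}[\cite{JF}]
The complex $\qloc(m,n)$ consists of differential forms in a parameter $\epsilon\in\bR_{>0}$, valued in continuous maps $\Omega^\bullet(S^1)^{\otimes m}\to\Omega^\bullet(S^1)^{\otimes n}$, subject to one condition. For each neighborhood of the small diagonal of $(S^1)^{m+n}$, the integral kernel must be supported in that neighborhood when $\epsilon$ is small enough. These complexes form a properad: they are closed under composition along connected directed acyclic graphs.

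If a properad $P$ with zero differential acts on $\HH$, a \emph{quasilocal lift} of $P$ is a homomorphism from a cofibrant replacement of $P$ to $\qloc$ that induces the given action on $\HH$.
\end{definition}

Let $\Frob_1$ be the properad of $1$-shifted commutative Frobenius algebras without unit or counit. The main result of \cite{JF}, Theorem~2 there, is that $\Frob_1$ has no quasilocal lift. The obstruction equals $-\frac1{12}$ and belongs to a graph with two loops. (The number of loops is called the genus in \cite{JF}. We reserve that word for surfaces.) The proof relies on the Koszul resolution of $\Frob_1$, and so on commutativity. This leaves two questions.
\begin{enumerate}
\item Does a lift exist if commutativity is given up?
\item If not, at how many loops does it fail?
\end{enumerate}

\begin{definition}\label{defn.F}
A \emph{$1$-shifted Frobenius algebra} is a unital dg associative algebra $A$ with a closed functional $\tr$ of degree $-1$ and a closed element $\eta\in A\otimes A$ of degree $1$, the \emph{copairing}, inverse to the pairing $\tr(ab)$. Its \emph{Nakayama automorphism} $\sigma$ is defined by $\tr(ab)=(-1)^{|a||b|}\tr(b\,\sigma a)$. For $r\geq0$, let $\F_r$ be the properad of such algebras satisfying $\sigma^r=\id$. Let $\F_r^+\subset\F_r$ consist of the operations with at least one input and at least one output.

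These properads are graded by \emph{loop order}, the first Betti number of a graph composing the generators. Choose a quasifree resolution with the same grading. We say that the properad \emph{lifts through loop order $k$} if the subproperad of the resolution generated in loop orders $\leq k$ maps to $\qloc$, inducing the standard action on $\HH$ in those loop orders.
\end{definition}

Thus $\F_0$ governs all Frobenius algebras and $\F_1$ governs the symmetric ones. In general $\F_r$ is the shifted analogue of an open topological field theory on $r$-spin surfaces, with $r=0$ the framed case and $r=1$ the oriented case \cite{LP,SS}. Our results answer both questions for the whole family.

\begin{theorem}\label{thm.three}
For every $r\geq1$, the properad $\F_r$ lifts through loop order three.
\end{theorem}

\begin{theorem}\label{thm.four}
For no $r\geq 1$ does $\F_r^+$ lift through loop order four. In particular, the symmetric Frobenius algebra structure on $\HH^\bullet(S^1)$ has no quasilocal properadic lift, even without its unit and counit.
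\end{theorem}

\begin{theorem}\label{thm.framed}
The properad $\F_0$ has a quasilocal lift. Hence $\F_r$ has one if and only if $r=0$, and the same holds for $\F_r^+$.
\end{theorem}

The image of $\F_1^+$ in $\End(\HH)$ is $\Frob_1$ with an identity adjoined. A lift of $\Frob_1$ would therefore give a lift of $\F_1^+$, so Theorem~\ref{thm.four} implies Johnson-Freyd's theorem. Theorem~\ref{thm.three} shows that no two-loop computation could prove Theorem~\ref{thm.four}.

Section~\ref{sec.operads} describes $\F_1$ in terms of surfaces and replaces directed graphs by undirected ones. Section~\ref{sec.moyal} gives a small model for quasilocal functionals, which reduces the lifting problem to a system of numerical equations. We solve those equations through three loops in Section~\ref{sec.three}. In Section~\ref{sec.four}, the main part of the paper, we show that they are inconsistent at four loops. Section~\ref{sec.framed} proves Theorem~\ref{thm.framed} with cellular cochains.

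\begin{remark}
The commutative obstruction is related in \cite{JF2} to the nonexistence of wheel-free star products \cite{Wi}. Naef and Willwacher \cite{NW} have recently constructed natural homotopy commutative Frobenius structures for parallelized manifolds of dimension at least two, leaving aside the circle. We know of no earlier treatment of the noncommutative problem on $S^1$.

Several of our tools are borrowed. Twisted modular operads are due to Getzler and Kapranov \cite{GK}, and their weak version to Ward \cite{Wa}. Graphs decorated by surfaces are a variant of Kontsevich's stable ribbon graphs \cite{Ko,Ba}, and the two-form in Section~\ref{sec.three} is his. Proposition~\ref{prop.W} is a graphical form of the relation between the one-dimensional quantum master equation and the Moyal product, as in Grady--Li--Li \cite{GLL}; see also \cite{AM}. Lemma~\ref{lem.stars} adapts a computation of Lazarev and Schedler \cite{LS}. We prove the versions we need.
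\end{remark}

\section{Properads and odd modular operads, including \texorpdfstring{$\F_1$}{F1} and \texorpdfstring{$\qloc$}{Qloc}}\label{sec.operads}

Complexes are real and cohomologically graded, with Koszul signs. As in \cite{JF}, properads need not have identities, and homomorphisms need not preserve them. Quasiisomorphisms and surjections are the weak equivalences and fibrations of a model structure \cite[Appendix~A]{MV}. Operations with neither inputs nor outputs cannot be composed with anything, and we set them to zero throughout.

Our resolutions are built by successively attaching homogeneous free generators. A graded map out of such a resolution lifts, preserving the grading, through any graded surjective quasiisomorphism. Consequently Definition~\ref{defn.F} does not depend on the resolution. Likewise, lifts can be pulled back along homomorphisms that respect loop order and the action on $\HH$.

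Let $\Q$ be the quotient of $\qloc$ by the forms that vanish for all small $\epsilon$. Integration from $\epsilon=0$ contracts the kernel, so $\qloc\to\Q$ is a surjective quasiisomorphism. We may therefore use $\Q$ in place of $\qloc$. The only result of \cite{JF} that we use is its computation of cohomology \cite[\S2]{JF}, an application of the Thom isomorphism: for $m+n\geq1$,
\begin{equation}\label{eqn.HQ}
\HH^j\Q(m,n)\cong\bR\ \text{ if } j\in\{n-1,n\},\qquad \HH^j\Q(m,n)=0\ \text{ otherwise.}
\end{equation}

From now on a \emph{graph} is finite and connected, and may have loops, multiple edges, labeled legs, and vertices of any positive valence. Its edges carry auxiliary directions. For a set $J$ of edges of $\Gamma$, the \emph{$J$-components} are the graphs obtained by cutting every edge outside $J$ into two legs. The graph $\Gamma/J$ is obtained by collapsing each $J$-component to a vertex.

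A \emph{collection} $M$ assigns a complex to each nonempty finite set, functorially for bijections. Put $M(\Gamma)=\bigotimes_vM(\text{half-edges at }v)$. A \emph{system} $A:M\to M'$ consists of maps $A_\Gamma:M(\Gamma)\to M'(\text{legs of }\Gamma)$, one for each graph with at least one leg. These must be natural for isomorphisms and must change sign when an edge is reversed.

If $A$ has degree $0$, let $A^J:M(\Gamma)\to M'(\Gamma/J)$ apply $A$ to every $J$-component. If $D:M\to M$ has degree $1$, let $D^J$ be the sum, over the $J$-components containing all of $J$, of $D$ applied to that component alone. For systems of either kind write $(BA)_\Gamma=\sum_JB_{\Gamma/J}A^J$. This is the usual calculus of morphisms and coderivations of a cofree coalgebra.

\begin{definition}
A \emph{weak odd modular operad} is a collection with a degree-$1$ system $D$ such that $DD=0$. A \emph{morphism} is a degree-$0$ system $A$ with $DA=AD$. The operad is \emph{strict} if $D$ vanishes on graphs with two or more edges. In that case $D$ consists of the differential $\d$ and of degree-$1$ gluing maps $\xi_{ab}=-\xi_{ba}$, which anticommute with one another and with $\d$. We write $\xi_e=\xi_{ab}$ for an edge $e$ from $a$ to $b$.
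\end{definition}

There are two ways to pass between these objects and properads. First, let $R$ be a properad and let $\eta\in R(0,2)$ be closed, antisymmetric and of degree $1$. Then
\[
R^\eta(X)=R(X,\emptyset),\qquad \xi_{ab}\phi=(-1)^{|\phi|}\phi\circ\eta_{ab}
\]
is a strict odd modular operad. Here $\phi$ is one operation or a tensor product of two.

Second, a strict odd modular operad $M$ gives a properad
\[
M^\pr(X,Y)=\Bigl(\prod_{y\in Y}\tau_y\Bigr)M(X\sqcup Y),
\]
where the $\tau_y$ are anticommuting symbols of degree $1$. To compose, we multiply, move the symbols to the left, and replace $\tau_y$ by $\xi_{ya}$ whenever the output $y$ is attached to the input $a$. Associativity holds because all the $\tau$'s and $\xi$'s anticommute. Reading $\tau_y$ as ``attach the first output of $\eta$ at $y$'' defines a homomorphism $(R^\eta)^\pr\to R$.

\begin{definition}
A \emph{surface} is compact, connected and oriented. Its boundary is nonempty and carries finitely many disjoint labeled intervals, its \emph{legs}. Its \emph{corners} are the components of the rest of the boundary. Let $\det\Sigma=\Lambda^{\mathrm{top}}\HH_1(\Sigma)\otimes\HH_0(\Sigma)^*$, placed in degree $b_1(\Sigma)-1$. Let $L(X)$ be the sum, over the surfaces with legs $X$, of the coinvariants of $\det\Sigma$ under oriented diffeomorphisms fixing the legs.
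\end{definition}

The line $\det\Sigma$ can be computed from any graph spine. It is spanned by a product of odd symbols, one of degree $1$ for each directed edge and one of degree $-1$ for each vertex. Gluing the leg $a$ to the leg $b$ adds an edge, and left multiplication by that edge defines $\xi_{ab}$. This makes $L$ a strict odd modular operad. The line of a disc has a canonical generator $o$, and we normalize signs so that
\begin{equation}\label{eqn.disc}
\xi_{ab}(o\otimes\lambda)=\lambda\qquad\text{when $a$ is a leg of the disc.}
\end{equation}
We fix the sign of the copairing in Definition~\ref{defn.F} by the same rule, with $\tr(a_1a_2)$ in the role of $o$.

The next lemma is the standard description of open field theories. See \cite{LP}, and \cite{Cl} for graded algebras.

\begin{lemma}\label{lem.surfaces}
There are identifications $\F_1^\eta=L$ and $\F_1=L^\pr$, under which loop order is $b_1$.
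\end{lemma}

\begin{proof}
By \eqref{eqn.disc}, the discs in $L^\pr$ satisfy the relations of a symmetric Frobenius algebra. This gives $\F_1\to L^\pr$. Conversely, choose a ribbon graph spine of $\Sigma$. Place the cyclically invariant functional $\tr(a_1\cdots a_n)$ at each vertex and apply $\xi_e$ along each edge. Doing the same with $o$ at each vertex produces a generator of $\det\Sigma$, so we obtain a map $\det\Sigma\to\F_1^\eta$. It is unchanged when an edge between distinct vertices is collapsed. Any two spines are related by such moves and their inverses, so the map depends only on $\Sigma$. The resulting homomorphism $L^\pr\to(\F_1^\eta)^\pr\to\F_1$ is inverse to the first on discs, and discs generate.
\end{proof}

On $\HH$, a disc in $L$ acts by $\int a_1\cdots a_n$. Every other surface acts by zero, because the product of $\HH$ is commutative and $\eta$ is antisymmetric.

\section{A Moyal model for \texorpdfstring{$\qloc$}{Qloc}}\label{sec.moyal}

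As in \cite{JF}, the symbol $\int$ has degree $-1$ and the Dirac distribution $\delta$ is a one-form. The copairing of $\HH$ is then the class of $\delta(y-x)$. Let $\eta\in\Q(0,2)$ be any closed antisymmetric element of degree $1$ inducing it. There is an antisymmetric function $K_\epsilon(x,y)$, smooth up to the diagonal from either side and with support shrinking to the diagonal, such that
\begin{equation}\label{eqn.K}
\d K=\delta(y-x)-\eta,\qquad K_\epsilon(x,x\pm0)=\pm\tfrac12 .
\end{equation}
To see this, let $g$ be a smooth odd function equal to $\frac12$ on $[1,\infty)$. For $\eta_0=\d\bigl(g((y-x)/\epsilon)\bigr)$, take $K=\frac12\sgn(y-x)-g((y-x)/\epsilon)$. In general \eqref{eqn.HQ} gives $\eta=\eta_0+\d\beta$ for a smooth antisymmetric function $\beta\in\Q(0,2)$, and we subtract $\beta$ from $K$. We put $K(x,x)=0$.

For $\beta\in\{1,\d x\}$ let $\langle\beta\rangle$ be the functional $\int\beta\,a_1\cdots a_n$, and let $N(X)\subset\Q^\eta(X)$ be the span of these two elements. Both act nontrivially on $\HH$, so the inclusion is a quasiisomorphism by \eqref{eqn.HQ}. Put
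\[
\mu_k=\bigl(\tfrac12\bigr)^k-\bigl(-\tfrac12\bigr)^k,\qquad\text{so}\qquad \mu_1=1,\quad\mu_3=\tfrac14,\quad\mu_5=\tfrac1{16},\quad\mu_{2j}=0 .
\]
These are the coefficients of the Moyal commutator. If $\Gamma$ consists of two vertices and $k$ edges running from the first to the second, set
\[
D_\Gamma\bigl(\langle\beta\rangle\otimes\langle\gamma\rangle\bigr)=(-1)^{|\beta|}\mu_k\langle\beta\gamma\rangle .
\]
This is $\mu_k$ times the result of gluing with $\delta(y-x)$. On graphs of any other shape set $D_\Gamma=0$.

\begin{proposition}\label{prop.W}
The pair $(N,D)$ is a weak odd modular operad, and $W_\Gamma(\phi)=\phi\circ\prod_eK_e$ defines a morphism $W:N\to\Q^\eta$. There is a morphism $V:\Q^\eta\to N$ with $VW=\id$.
\end{proposition}

\begin{proof}
The functional $W_\Gamma(\phi)$ is an integral over the positions $x_v$ of the vertices, with one factor $K(x_v,x_w)$ for each edge from $v$ to $w$. It is quasilocal because $\Gamma$ is connected. If $\Gamma$ has a loop edge, every term of $DW=WD$ vanishes, since $K$ and $\eta$ restrict to zero on the diagonal.

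Otherwise apply Stokes' theorem on each chamber cut out by the walls $x_v=x_w$. By \eqref{eqn.K}, the interior terms of $\d W_\Gamma$ add up to $-\sum_e\xi_eW_{\Gamma\smallsetminus e}$, where $\Gamma\smallsetminus e$ is $\Gamma$ with $e$ cut. Now let $J$ be the set of all $k$ edges between $v$ and $w$, directed from $v$ to $w$. At a generic point of the wall $x_v=x_w$, the product $\prod_{e\in J}K_e$ jumps by $\mu_k$ and the other factors are continuous. So this wall contributes $W_{\Gamma/J}D^J$. A nonempty proper subset of $J$ contributes nothing to $WD$, because collapsing it leaves a loop. This proves $DW=WD$. It follows that $W(DD)=0$. Since $W$ is injective on graphs without edges, induction on the number of edges gives $DD=0$.

To construct $V$, split $\Q^\eta(X)$ equivariantly as $N(X)$ plus an acyclic complex. On graphs without edges let $V$ be the projection. For each $\Gamma$ we get $\Q^\eta(\Gamma)=N(\Gamma)\oplus C_\Gamma$ with $C_\Gamma$ acyclic. Suppose $V$ has been constructed on graphs with fewer edges than $\Gamma$. The equation $(VW)_\Gamma=0$ prescribes $V_\Gamma$ on $N(\Gamma)$. Extend it provisionally by zero on $C_\Gamma$.

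The defect $Z=DV-VD$ vanishes on smaller graphs. The identities $DD=0$ therefore give $Z_\Gamma\circ\d=0$, and $VW=\id$ shows that $Z_\Gamma$ vanishes on $N(\Gamma)$. Hence $Z_\Gamma=V'\circ\d$ for some $V'$ vanishing on $N(\Gamma)$, which we make equivariant by averaging. Adding $V'$ to $V_\Gamma$ removes the defect.
\end{proof}

The span $N_0$ of the elements $\langle1\rangle$ is both a suboperad and a quotient of $N$. We identify each $N_0(X)$ with $\bR$. An element of $L(\Gamma)$ is a combination of \emph{decorated graphs}, which have a surface at each vertex. Gluing along the edges gives the \emph{total surface} $\Sigma$. Equivalently, a decorated graph is a surface with a family of disjoint arcs, and collapsing an edge erases an arc.

\begin{definition}
Let $\mathcal S$ be a class of surfaces with at least one leg, closed under cutting along arcs. A \emph{weight system on $\mathcal S$} is a morphism $s:L\to N_0$, defined on the decorated graphs with total surface in $\mathcal S$, such that $s(o)=1$ for every disc.
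\end{definition}

Write $\partial=\sum_e\xi_e$ and $\alpha=Ds$. The equation for a weight system is
\begin{equation}\label{eqn.weight}
s(\partial\Gamma)=\alpha(\Gamma),\qquad \alpha(\Gamma)=\sum\pm\,\mu_k\,s(\Gamma')\,s(\Gamma'').
\end{equation}
The sum runs over the \emph{cuts} of $\Gamma$. A cut is a partition of the vertices into two connected full subgraphs $\Gamma',\Gamma''$, and $k$ is the number of edges between them.

To make the signs explicit, choose a generator $o_\Sigma$ of $\det\Sigma$. If $\Sigma$ has one boundary circle we use the canonical generator given by the intersection form. An ordering $e_1,\dots,e_n$ of the edges then determines the decoration $\lambda$ by $\xi_{e_n}\cdots\xi_{e_1}\lambda=o_\Sigma$. In this way $s$ and $\alpha$ become alternating functions of graphs with ordered edges, independent of the directions of the edges. We will use the following four rules.
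\begin{enumerate}
\item[(a)] For degree reasons, $s(\Gamma)=0$ unless $\Gamma$ has exactly $b_1(\Sigma)$ edges. So \eqref{eqn.weight} has content only for graphs with $b_1(\Sigma)+1$ edges.
\item[(b)] We have $\partial\Gamma=\sum_i(-1)^{i-1}\Gamma/e_i$.
\item[(c)] Suppose that the arc $e_i$ cuts off a disc. If the disc contains other arcs, this cut contributes zero to $\alpha$. Otherwise it contributes $(-1)^{i-1}s(\Gamma')$, where $\Gamma'$ is obtained by \emph{pruning}: the disc is deleted and $e_i$ becomes a leg.
\item[(d)] Suppose that $e_1,e_2,e_3$ form a cut between a disc containing no arcs and a graph $\Gamma'$. Suppose also that the total surfaces $\Sigma$ and $\Sigma'$ each have one boundary circle, and that the boundary of $\Sigma$ meets the three arcs in the order $e_1e_2e_3e_1e_2e_3$. Then this cut contributes $\frac\varsigma4s(\Gamma')$, where $\varsigma=\pm1$ is a universal sign.
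\end{enumerate}
For the signs in (c) and (d), put the $k$ edges of the cut first. Since $k$ is odd, the remaining $\xi$'s commute with the operator $\xi_{e_k}\cdots\xi_{e_1}(o\otimes-)$. So the sign is the ratio of $\xi_{e_k}\cdots\xi_{e_1}(o\otimes o_{\Sigma'})$ to $o_\Sigma$. For $k=1$ it is $1$ by \eqref{eqn.disc}. For $k=3$ the handles of $\Sigma'$ contribute the same even factor to both, so the ratio is the same as when $\Sigma'$ is a disc.

\section{Some integrals over cubes and a proof of Theorem \texorpdfstring{\ref{thm.three}}{1}}\label{sec.three}

For cyclically ordered masses $z_1,\dots,z_n$ with sum $1$, Kontsevich's form is
\[
\omega=\sum_{i<j}\d z_i\wedge\d z_j .
\]
It is closed, and it is cyclically invariant because $\sum\d z_i=0$. It is unchanged if we delete a mass that is identically zero, or merge two adjacent masses that are identically equal.

Suppose the total surface of $\Gamma$ has one boundary circle. Reading the endpoints of the arcs around it gives the \emph{boundary word}, a cyclic word containing each edge twice. Give the edges lengths $l_e\geq0$ with sum $1$, and give each endpoint of $e$ mass $l_e/2$. After writing the word linearly, we find that the pair $e,f$ contributes to $\omega$ as follows:
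\begin{equation}\label{eqn.pairs}
\d l_e\wedge\d l_f\ \text{ for the pattern }eeff,\qquad \tfrac12\,\d l_e\wedge\d l_f\ \text{ for }efef,\qquad 0\ \text{ for }effe .
\end{equation}
If $\Gamma$ has $2g+1$ ordered edges, let $\kappa(\Gamma)$ be the integral of $\omega^g$ over the simplex of lengths. Stokes' theorem and rule (b) give $\kappa\circ\partial=0$.

\begin{proposition}\label{prop.three}
There is a weight system on the class of all surfaces with at least one leg and $b_1\leq3$.
\end{proposition}

\begin{proof}
For $b_1=0$, equation \eqref{eqn.weight} follows from \eqref{eqn.disc}. For odd $b_1$ put $s=0$. Then $\alpha=0$ as well, since in a cut with odd $k$ one side has odd $b_1$. For $b_1=2$ the surface is a one-holed torus or a pair of pants. Call an arc \emph{trivial} if it cuts off a disc. We say that it \emph{encloses} the legs and the other arcs in that disc.

\emph{The one-holed torus.} Here the nontrivial arcs are the nonseparating ones. Give each edge a parameter $t_e\in[0,1]$. Start with mass $1$ on each leg and mass $t_e/2$ on each endpoint of $e$. Then, for each leg and each endpoint of a trivial arc, multiply the mass by $\prod_f(1-t_f)$, where $f$ runs over the arcs that are nontrivial or enclose it.

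The total mass is positive. This is clear if some nontrivial arc has $t_f>0$. Otherwise fix a leg. Among the arcs enclosing it, the outermost one with $t_f>0$ has positive mass, and if there is no such arc then the leg itself does. We normalize the total mass to $1$ and let $\omega_\Gamma$ be the resulting form on the cube. For graphs with two edges put
\[
j(\Gamma)=\int_{[0,1]^2}\omega_\Gamma .
\]

Now let $\Gamma$ have three edges, and consider the faces of its cube.
\begin{itemize}
\item On $t_e=0$ the form is $\omega_{\Gamma/e}$.
\item On $t_e=1$ with $e$ trivial, everything enclosed by $e$ has mass zero, and the two endpoints of $e$ merge into the mass of a leg. If $e$ encloses another arc, the form depends on at most one variable and vanishes. Otherwise its integral is $j$ of the pruned graph.
\item On $t_e=1$ with $e$ nontrivial, only the nontrivial arcs have mass. So the form vanishes unless all three arcs are nontrivial. In that case the three faces $t_e=1$ together project radially onto the simplex of lengths, and contribute $\kappa(\Gamma)$.
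\end{itemize}
If two of three nontrivial arcs are parallel once legs are ignored, the boundary word is $123213$ or $123321$ up to renaming, and $\kappa=0$ by \eqref{eqn.pairs}. Otherwise the arcs cut the surface into two discs, the word is $123123$, and $\kappa=\frac14$. This last case is the only one in which $\Gamma$ has a cut with $k=3$. Cuts with $k=2$ contribute nothing to $\alpha$, and cuts with $k=1$ are trivial arcs. By rules (b)--(d), Stokes' theorem on the cube is therefore exactly \eqref{eqn.weight} for $s=\varsigma j$.

\emph{The pair of pants.} Number the boundary circles and fix $o_\Sigma$. Permuting the circles multiplies $o_\Sigma$ by the sign of the permutation. If we ignore legs, there are six types of nontrivial arcs, indexed by the circles $ij$ on which they end. Disjoint families of types form a triangle subdivided into four, with central triangle $\{12,13,23\}$.

A graph with three edges has a cut with $k=3$ exactly when its arcs have these three central types. That cut contributes $\pm\frac14$, with a sign depending only on the order of the types. These contributions define a simplicial $2$-cochain $c_2$ that transforms by the sign under permutations of the circles. The triangle is contractible, so $c_2$ is the coboundary of a $1$-cochain $c_1$ with the same symmetry.

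For a graph with two nontrivial arcs, let $s$ be the value of $c_1$ on their types. For all other graphs let $s=0$. By the symmetry of $c_1$, this does not depend on the numbering. We check \eqref{eqn.weight} on a graph with three edges, noting that a cut into two annuli contributes zero. If no arc is trivial, the equation says that $c_2$ is the coboundary of $c_1$. If only $e_i$ is trivial, both sides equal $(-1)^{i-1}$ times $c_1$ of the other two arcs. If two or more arcs are trivial, both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.three}]
Since $\F_r$ maps to $\F_1$, it is enough to treat $r=1$. Let $\widetilde L$ be the free strict odd modular operad on the decorated graphs, with differential
\[
\d(\Gamma,\lambda)=\sum_e\bigl((\Gamma/e,\xi_e\lambda)-\xi_e(\Gamma\smallsetminus e,\lambda)\bigr).
\]
Strict maps from $\widetilde L$ to a strict odd modular operad are the same as morphisms from $L$. The identity of $L$ gives a surjection $\widetilde L\to L$, which is a quasiisomorphism. Indeed, filter $\widetilde L$ by the total number of edges, counting those formed by the free gluings. In the associated graded complex each edge contributes an acyclic two-term factor.

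A resolution of $\F_1=L^\pr$ therefore maps to $\widetilde L^\pr$, preserving loop order. Let $\widetilde L_{\leq3}$ be the suboperad generated by the graphs with $b_1(\Sigma)\leq3$. By Propositions~\ref{prop.W} and~\ref{prop.three}, the morphism $Ws$ gives a strict map $\widetilde L_{\leq3}\to\Q^{\eta_0}$. Hence we obtain
\[
(\widetilde L_{\leq3})^\pr\longrightarrow(\Q^{\eta_0})^\pr\longrightarrow\Q .
\]
On graphs without edges, $Ws$ sends discs to $\langle1\rangle$ and all other surfaces to zero. So it induces the standard action on $\HH$.
\end{proof}

\section{Some ribbon graphs and a proof of Theorem \texorpdfstring{\ref{thm.four}}{2}}\label{sec.four}

Call a surface \emph{admissible} if $b_1\leq4$ and every boundary circle contains a leg. This class is closed under cutting. We first show that a lift produces a weight system on admissible surfaces, and then that no such weight system exists.

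To use Section~\ref{sec.moyal} we need a copairing and operations without outputs, and $\F_1^+$ has neither. We recover them by placing the function $1$, and then the functional $\int$, in every corner of every surface.

\begin{lemma}\label{lem.units}
Suppose that $\F_1^+$ lifts through loop order four. Then there is a properad $R$, graded by surfaces with incoming and outgoing legs, together with a graded homomorphism $R\to\F_1$ and a homomorphism $\varphi:R\to\Q$, with the following property. For each admissible $\Sigma$, the map $R_\Sigma\to(\F_1)_\Sigma$ is a quasiisomorphism, and its cohomology acts on $\HH$ through $\varphi$ in the standard way.
\end{lemma}

\begin{proof}
Take a resolution of $\F_1^+$ graded by surfaces, and let $R^0$ be the part generated in loop orders $\leq4$. It has the stated property for the admissible surfaces with both an input and an output.

By the lifting property, $R^0$ contains $A_\infty$ operations $m_j$, $j\geq2$, graded by discs and lifting the multiplication. Freely adjoin elements $u_k$, $k\geq1$, of arity $(0,1)$ and degree $1-k$. Give them the differential which says that they form an $A_\infty$ morphism out of the algebra $\bR$:
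\[
\d u_k=\sum_{j\geq2}\ \sum_{i_1+\dots+i_j=k}\pm\,m_j(u_{i_1},\dots,u_{i_j})+c_ku_{k-1},
\]
where $c_k=0$ for odd $k$ and $c_k=\pm1$ for even $k$. Extend the map to $\F_1$ by sending $u_1$ to the unit and the other $u_k$ to zero. Put $\varphi(u_1)=1$. The obstruction to defining $\varphi(u_k)$ lies in $\HH^{2-k}\Q(0,1)=\HH^{2-k}(S^1)$. For $k=2$ it vanishes because $1\cdot1=1$, and for $k>2$ the group is zero. So $\varphi$ extends.

Apart from the $u_k$ themselves, the enlarged properad is spanned by operations of $R^0$ with some inputs plugged by $u_k$'s. Grade such an operation by the surface $\Sigma$ obtained by forgetting the plugged legs. Let $R^1$ be the span of those operations that have at least one plug in every corner of $\Sigma$. It is closed under the differential. It is also closed under composition, since each corner of a glued surface is a union of corners of the pieces.

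Let $\Sigma$ be admissible with at least one output. Every corner is an interval, so a placement of plugs is just an ordered list in each corner. Applying $R^0\to\F_1^+$ gives a chain map
\[
R^1_\Sigma\longrightarrow(\F_1)_\Sigma\otimes\bigotimes_{\text{corners}}U .
\]
Here $U$ is the free nonunital dg algebra on the $u_k$, that is, the cobar--bar resolution of the algebra $\bR$. Filter both sides by the sum of $k-1$ over all plugs $u_k$. In the associated graded complexes only the differential of $R^0$ survives. Every surface that occurs has an input, namely a plugged one. So the map is a quasiisomorphism, and since $U\simeq\bR$, so is $R^1_\Sigma\to(\F_1)_\Sigma$. The cohomology is represented by a cocycle of $R^0$ with one $u_1$ in each corner, so it acts on $\HH$ in the standard way.

Now apply the same construction to $R^1$ with inputs and outputs exchanged. The comultiplication is coassociative after a shift by one, and $\tr$ is its counit. So we adjoin elements $v_k$ of arity $(1,0)$ and degree $-k$, with $v_1\mapsto\tr$ and $\varphi(v_1)=\int$. The obstruction to defining $\varphi(v_k)$ lies in $\HH^{1-k}\Q(1,0)$. For $k=2$ it vanishes by the counit relation in $\HH$, and for $k>2$ the group is zero by \eqref{eqn.HQ}. Let $R$ be the span of the operations of $R^1$ with a plugged output in every corner. The argument of the previous paragraph now applies to every admissible surface.
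\end{proof}

\begin{proposition}\label{prop.weights}
If $\F_r^+$ lifts through loop order four for some $r\geq1$, then there is a weight system on the admissible surfaces.
\end{proposition}

\begin{proof}
The Nakayama automorphism preserves the product, unit, trace and copairing. So the idempotent $\pi=\frac1r\sum_{i=0}^{r-1}\sigma^i\in\F_r(1,1)$ is self-adjoint, and projects onto a unital subalgebra on which the pairing is symmetric. Composing the generators with $\pi$ on all legs therefore defines a homomorphism $\F_1\to\F_r$ sending $\id$ to $\pi$. It preserves arities, loop order and the action on $\HH$. We may thus assume that $r=1$.

Take $R$ and $\varphi$ from Lemma~\ref{lem.units}. Choose an antisymmetric cocycle $\eta\in R(0,2)$, graded by the disc, that lifts the copairing. Then $R^\eta$ is graded by surfaces, and in admissible gradings its cohomology is $L$.

We construct a morphism $I:L\to R^\eta$ on graphs with admissible total surface $\Sigma$, by induction on the number $n$ of edges. For $n=0$ choose representing cocycles. For $n\geq1$, the equation $DI=ID$ asks for a primitive of a known cocycle in $R^\eta_\Sigma$ of degree $b_1(\Sigma)-n$. For $n=1$ the cocycle is exact, because the identification of the cohomology with $L$ respects gluing. For $n\geq2$ there is no cohomology in that degree. At each step we average to make the choice equivariant.

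Finally, apply Proposition~\ref{prop.W} to $\varphi(\eta)$. The composite
\[
L\xrightarrow{\ I\ }R^\eta\xrightarrow{\ \varphi\ }\Q^{\varphi(\eta)}\xrightarrow{\ V\ }N\longrightarrow N_0
\]
sends each disc to $\langle1\rangle$, so it is a weight system.
\end{proof}

For the rest of this section, suppose that $s$ is a weight system on the admissible surfaces. For $g\in\{1,2\}$, let $\mathcal C_g$ be the complex of decorated graphs \emph{without legs} whose total surface has genus $g$ and one boundary circle. The graphs have at least one edge, reordering the edges acts by the sign, and the differential is $\partial$. The function $s$ is not defined on $\mathcal C_g$. However, both sides of any cut are admissible, so the formula for $\alpha$ in \eqref{eqn.weight} still makes sense.

\begin{lemma}\label{lem.cocycle}
On $\mathcal C_g$ we have $\alpha\circ\partial=0$.
\end{lemma}

\begin{proof}
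The formula for $D$ on $N_0$ ignores legs. So it extends to graphs without legs, and $DD=0$ still holds. We have $\alpha=Ds$. Since $D$ vanishes on graphs with one vertex, $\alpha(\partial\Gamma)$ involves $s\partial$ only on the two sides of a cut of $\Gamma$. There we may replace $s\partial$ by $Ds$. This gives $\alpha\partial=(DD)s=0$.
\end{proof}

A \emph{spike} is an edge ending at a univalent disc vertex. Let $\St_n\in\mathcal C_g$ be the star consisting of one vertex of genus $g$ and $n$ spikes. For even $n$ it is zero, because a rotation permutes its edges oddly. So $\St_{2g+1}$ is a cycle. Its boundary word is $1122\cdots$, and \eqref{eqn.pairs} gives $\omega=\sum_{i<j\leq2g}\d l_i\wedge\d l_j$ after eliminating the last length. Hence $\omega^g=g!\,\d l_1\wedge\dots\wedge\d l_{2g}$, and
\begin{equation}\label{eqn.kstar}
\kappa(\St_3)=\tfrac12,\qquad\kappa(\St_5)=\tfrac1{12}.
\end{equation}

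\begin{lemma}\label{lem.stars}
The homology of $\mathcal C_g$ is spanned by stars. Consequently there is a number $\rho_g$ such that $\alpha(z)=\rho_g\,\kappa(z)$ for every cycle $z\in\mathcal C_g$ with $2g+1$ edges.
\end{lemma}

\begin{proof}
Filter $\mathcal C_g$ by the number of edges that are not spikes. The lowest step consists of the stars. The associated graded complex splits according to the graph $\Gamma_0$ obtained by deleting all spikes, and its differential deletes spikes.

To recover a graph from $\Gamma_0$ we put some number of spikes in each corner of each vertex. At a univalent disc of $\Gamma_0$ this number must be positive, and elsewhere it is arbitrary. So the summand for $\Gamma_0$ is the space of coinvariants, under the finite group of automorphisms of $\Gamma_0$, of a tensor product over corners twisted by a sign. An unrestricted corner contributes the complex in which $n$ spikes map to $\sum_{i=1}^n(-1)^{i-1}$ times $n-1$ spikes, for $n\geq0$. This complex is acyclic. If $\Gamma_0$ has an edge, then it has an unrestricted corner, since $g>0$. Thus only the stars contribute to the homology.

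The second statement follows, because $\alpha$ and $\kappa$ vanish on boundaries and $\kappa(\St_{2g+1})\neq0$.
\end{proof}

We also need one relation among the values of $s$ on trees. Consider trees with a root vertex that is a one-holed torus, and with discs at all other vertices. Read around the boundary, starting at a corner of the root. Write $x$ for each leg and a pair of brackets for each edge. For example, $[[xx]x]$ is a root joined to a trivalent disc, which carries a disc with two legs and then a leg. The word $[\,][\,]x$ is a root with two spikes and a leg. We order the edges by their opening brackets.

\begin{lemma}\label{lem.trees}
We have $s\bigl([[xx]x]-[x[xx]]\bigr)=-\frac13\,\alpha(\St_3)$.
\end{lemma}

\begin{proof}
The bracketed words span an algebra under concatenation, graded by the number of pairs of brackets. We extend $w\mapsto[w]$ linearly. Define an odd derivation $\Delta$ by
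\[
\Delta x=0,\qquad
\Delta[w]=\begin{cases}w-x&\text{if the word $w$ has no brackets,}\\ w-[\Delta w]&\text{otherwise.}\end{cases}
\]
Thus $\Delta$ is the alternating sum over edges of collapsing minus pruning. By rules (a)--(c), equation \eqref{eqn.weight} says that $s(\Delta w)=0$ for every word $w$ of degree $3$ containing an $x$. Changing the starting corner shows that $s(ww')=(-1)^{|w||w'|}s(w'w)$.

Put
\[
a=[\,],\qquad b=[xx],\qquad c=[b+ax],\qquad y=[bx]-[xb].
\]
Then $\Delta a=1-x$ and $\Delta b=xx-x$. It follows that
\[
\Delta c=b+ax,\qquad\Delta y=bx-xb,\qquad\Delta(aax)=axx-xax .
\]
Hence $z=y-cx+xc+aax$ satisfies $\Delta z=0$, and so $z=\Delta[z]$. Every word in $[z]$ contains an $x$, so $s(z)=0$. Since $s(cx)=s(xc)$, we conclude that $s(y)=-s(aax)$. On the other hand, rule (c) gives
\[
\alpha(\St_3)=s(xaa)-s(axa)+s(aax)=3\,s(aax).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.four}]
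By Proposition~\ref{prop.weights}, it is enough to show that $s$ cannot exist. We compute $|\rho_2|$ from two different cycles and get two different answers.

\emph{The first cycle.} Let $B_{2g+1}\in\mathcal C_g$ consist of two discs joined by $2g+1$ edges, with boundary word $12\cdots(2g+1)\,12\cdots(2g+1)$. Collapsing any edge gives a single disc with word $1\cdots(2g)\,1\cdots(2g)$. That graph is zero, since rotation by one step permutes its $2g$ edges cyclically. So $B_{2g+1}$ is a cycle. By \eqref{eqn.pairs}, its form $\omega$ is half that of the star. Its only cut separates the two discs. Therefore
\[
\kappa(B_3)=\tfrac14,\quad\alpha(B_3)=\pm\mu_3=\pm\tfrac14,\qquad\qquad
\kappa(B_5)=\tfrac1{48},\quad\alpha(B_5)=\pm\mu_5=\pm\tfrac1{16}.
\]
By Lemma~\ref{lem.stars},
\begin{equation}\label{eqn.rho}
|\rho_1|=1,\qquad|\rho_2|=3 .
\end{equation}
The first equality and \eqref{eqn.kstar} give $\alpha(\St_3)=\pm\frac12$. Lemma~\ref{lem.trees} then gives
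\begin{equation}\label{eqn.sixth}
s\bigl([[xx]x]-[x[xx]]\bigr)=\pm\tfrac16 .
\end{equation}

\emph{The second cycle.} Subdivide one edge of $B_3$ by a new disc $Z$, and join $Z$ to a univalent vertex $h$ of genus one. The result is a graph $T\in\mathcal C_2$:
\[
T=\
\begin{tikzpicture}[baseline=-2pt]
\node[draw,rectangle,inner sep=3pt] (h) at (-1.6,0) {$h$};
\node[draw,circle,inner sep=1pt] (Z) at (0,0) {$Z$};
\node[draw,circle,inner sep=1pt] (X) at (1.6,.8) {$X$};
\node[draw,circle,inner sep=1pt] (Y) at (1.6,-.8) {$Y$};
\draw (h)--node[above]{$m$}(Z);
\draw (Z)--node[above]{$p$}(X);
\draw (Z)--node[below]{$q$}(Y);
\draw (X) to[bend right=20] node[left]{$u$} (Y);
\draw (X) to[bend left=35] node[right]{$v$} (Y);
\end{tikzpicture}
\qquad\text{with boundary word}\qquad p\,m\,m\,q\,u\,v\,q\,p\,u\,v .
\]
Order the edges as $(m,p,q,u,v)$. The five terms of $\partial T$ behave as follows.
\begin{itemize}
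\item The graph $T/m$ has word $pquv\,qpuv$. The half turn exchanges $p$ and $q$ and fixes $u$ and $v$, so $T/m=0$.
\item The graphs $T/p$ and $T/q$ have words $mm\,quv\,quv$ and $mm\,uvp\,uvp$. The renaming $(q,u,v)\mapsto(u,v,p)$ identifies them and matches their orderings up to an even permutation. They occur with opposite signs and cancel.
\item The graphs $T/u$ and $T/v$ are identified by renaming $v$ as $u$. They also cancel.
\end{itemize}
So $T$ is a cycle.

Write each length by the name of its edge. Formula \eqref{eqn.pairs} gives
\begin{align*}
\omega&=\d m\wedge(\d q+\d u+\d v)+\tfrac12(\d p+\d q)\wedge(\d u+\d v)+\tfrac12\,\d u\wedge\d v\\
&=\d m\wedge\d q+\tfrac12\,\d m\wedge(\d u+\d v)+\tfrac12\,\d u\wedge\d v ,
\end{align*}
where the second line uses $m+p+q+u+v=1$. Hence $\omega^2=\d m\wedge\d q\wedge\d u\wedge\d v$, and $\kappa(T)=\pm\frac1{24}$.

The graph $T$ has four cuts. The cut isolating $h$ contributes zero by rule (a). The cut between $\{h,Z\}$ and $\{X,Y\}$ contributes zero because $\mu_2=0$. The other two fall under rule (d).
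\begin{itemize}
\item Cutting off $X$ leaves the tree $[[xx]x]$. For the ordering $(p,u,v,m,q)$ this cut contributes $\frac\varsigma4\,s([[xx]x])$.
\item Cutting off $Y$ leaves the tree $[x[xx]]$. For the ordering $(q,u,v,m,p)$ this cut contributes $\frac\varsigma4\,s([x[xx]])$.
\end{itemize}
The two orderings differ by a transposition. So \eqref{eqn.sixth} gives
\[
\alpha(T)=\pm\tfrac14\,s\bigl([[xx]x]-[x[xx]]\bigr)=\pm\tfrac1{24}.
\]
Therefore $|\rho_2|=1$, which contradicts \eqref{eqn.rho}.
\end{proof}

\section{Cellular cochains and a proof of Theorem \texorpdfstring{\ref{thm.framed}}{3}}\label{sec.framed}

Once the pairing is allowed to be asymmetric, cellular cochains on the line form a strict Frobenius algebra. Give $\bR$ the cell structure with vertices $\bZ$. Let $f_j$ and $g_{j+1/2}$ be the basic cochains, so that $\d f_j=g_{j-1/2}-g_{j+1/2}$. The cup product has unit $\sum f_j$, and its nonzero products of basis elements are
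\[
f_jf_j=f_j,\qquad f_j\,g_{j+1/2}=g_{j+1/2}=g_{j+1/2}\,f_{j+1}.
\]
The functional $\tr(g_{j+1/2})=1$ is closed. The matrix of the pairing $\tr(ab)$ is a permutation matrix, which matches each cell with the next cell to its right. Its inverse is a closed copairing that couples only adjacent cells. The Nakayama automorphism is translation by one step, so it has infinite order.

\begin{proof}[Proof of Theorem~\ref{thm.framed}]
Let $\mathcal M(m,n)$ be the complex of matrices, indexed by $m$ input cells and $n$ output cells, that are supported at bounded distance from the diagonal. Connected compositions of such matrices involve only finite sums, so $\mathcal M$ is a properad. The formulas above define a homomorphism $\F_0\to\mathcal M$. We move it to $\Q$ in three steps.

First, let $\mathcal K(m,n)$ be the complex of operations on $\Omega^\bullet(\bR)$ whose kernels are smooth and supported at bounded distance from the diagonal. Choose a smooth partition of unity $\chi_j(x)=\chi(x-j)$ with $\chi$ supported in $(-\frac34,\frac34)$. Define a chain map $\iota$ from cochains to forms by
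\[
\iota(f_j)=\chi_j,\qquad\iota(g_{j+1/2})=\d\sum_{k>j}\chi_k .
\]
Define a chain map $\pi$ in the other direction by integrating over the cells translated by $t$, and averaging against a smooth probability density supported in $|t|<\frac14$. Then $\pi\iota=\id$. Hence $\phi\mapsto\iota^{\otimes n}\phi\,\pi^{\otimes m}$ is a homomorphism $\mathcal M\to\mathcal K$. It sends the unit to $1$ and $\tr$ to $\int$.

Second, let $\mathcal K_0\subset\mathcal K$ be the subproperad of kernels pulled back from compactly supported forms on $\bR^{m+n}/\bR$. Write $\bR^{m+n}=\bR\times(\bR^{m+n}/\bR)$. The Poincar\'e lemma in the first factor preserves the support condition, so the inclusion is a quasiisomorphism. A cofibrant replacement of $\F_0$ therefore maps to $\mathcal K_0$, inducing the same map on cohomology.

Third, near the diagonal of $(S^1)^{m+n}$ the differences of coordinates define a map to $\bR^{m+n}/\bR$. Pull back a kernel in $\mathcal K_0$ along $(\epsilon,x)\mapsto x/\epsilon$. For small $\epsilon$ the result extends by zero and gives an element of $\Q(m,n)$. When two given kernels are composed and $\epsilon$ is small, all the points involved lie in one short arc, and integration along fibers commutes with the pullback. So we obtain a homomorphism $\mathcal K_0\to\Q$.

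It remains to identify the action on $\HH$. The unit acts as $1$ and the trace as $\int$. By \eqref{eqn.HQ}, the identity and the product act by multiples of the standard operations, and the unit axiom forces both multiples to be $1$. The copairing is then determined as the inverse of the pairing. So we have a quasilocal lift of $\F_0$, and by restriction one of $\F_0^+$. The remaining assertions follow from Theorem~\ref{thm.four}.
\end{proof}

\begin{remark}
The relation $\sigma^r=\id$ enters the proof of Theorem~\ref{thm.four} only to produce a projection onto the invariants of $\sigma$. So Theorems~\ref{thm.three} and~\ref{thm.four} hold equally for the relation $f(\sigma)=0$, where $f$ is any real polynomial with a simple root at $1$. We have not settled the case of a multiple root, such as $(\sigma-\id)^2=0$.
\end{remark}

\end{document}
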